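# Collapse border of quasi-two-dimensional boson-fermion mixtures with vortices and vortex-antivortex superposed states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the collapse border of an attractive quasi-two-dimensional degenerate boson-fermion mixture (DBFM) in the quantum-hydrodynamic model. The condensate may be vortex-free, carry a vortex, or be in a vortex-antivortex superposed state (VAVSS), with any winding number $l$. For large particle number $N$ we prove a two-term formula for the border, with metastable states below it and none above it. A vortex raises the border, while a VAVSS lowers it. Both shifts are linear in $l$ and of relative order $N^{-1/2}$, and their coefficients are identified exactly. At the border the density has a conical peak, which the VAVSS cuts by $2l$ dark walls. A quartic addition to the trap shrinks the stability region. We also give an explicit criterion valid at finite size. For the $^{87}$Rb-$^{40}$K parameters of an earlier numerical study, it guarantees metastability for every boson number when $N_F\le10^4$, which corrects the published stability diagram.

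## I. Introduction

Attraction between the species limits the number of atoms that a trapped degenerate boson-fermion mixture (DBFM) can hold. The resulting collapse has been observed in $^{87}$Rb-$^{40}$K [1,2]. Its threshold has been estimated numerically, variationally and in the Thomas-Fermi (TF) approximation [3–5].

A bosonic vortex is known to delay the collapse. Jezek *et al.* [6] showed this numerically and located the ring on which the density peaks. Chtchelkatchev, Ryzhov and Chui [7] obtained a TF criterion containing the centrifugal potential, within a truncated effective model for the bosons. Adhikari and Salasnich [8] introduced the quasi-two-dimensional (quasi-2D) model used here, and argued that a few fermions should not destabilize a large condensate.

Wen, Zhang and Feng [9] extended the numerical study to vortex-antivortex superposed states (VAVSSs). They reported that a VAVSS is more stable than the vortex-free state, that the vortex and VAVSS borders cross, and that all cases collapse for $N_F\ge7943$ unless there are almost no bosons. Later work has treated VAVSSs in binary condensates [10] and correlations in uniform 2D mixtures [11]. Rigorous TF asymptotics are available for miscible binary condensates [12], whose energy density is convex. To our knowledge, there is no controlled result for the shift of the collapse border by a vortex or a VAVSS.

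In this paper we obtain both shifts from the full coupled equations. For the vortex, we prove that the centrifugal mechanism of Refs. [6,7] gives the exact first correction. For the VAVSS, the correction comes from the atoms missing along the nodal lines and has the opposite sign. We use the comparison identity of Brezis and Oswald [13], the blow-up analysis of stable planar solutions developed by Dancer [14] (see Ref. [15] for systems), and the idea of combining an equation with its stability inequality [16].

Section II sets up the model and its TF limit. Section III states and proves the results and compares them with Ref. [9]. Section IV concludes.

## II. Mean-field-hydrodynamic model and its Thomas-Fermi limit

We take the model of Refs. [8,9] with scattering lengths $a_{BB}>0>a_{BF}$. Let $\rho=m_B/m_F$, $\gamma=\omega_z/\omega_\perp$, $\varepsilon=1/\gamma$ and $a_z=\sqrt{\hbar/m_B\omega_z}$. The dimensionless couplings are

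$$
g=\frac{2\sqrt{2\pi}\,a_{BB}}{a_z},\quad h=\frac{\sqrt{2\pi}(1+\rho)|a_{BF}|}{\rho^{1/4}a_z},\quad G=\frac gh,\quad H=\frac{h}{2\pi\rho},\quad t_*=\frac GH. \tag{1}
$$

We assume $t_*>1$, which means that the uniform mixture is stable at low density.

Energies are measured in units of $\hbar\omega_z$, lengths in units of $\gamma a_z$, and densities in units of $1/(ha_z^2)$. The index $j=1$ denotes bosons and $j=2$ fermions. The densities $n_j=|\psi_j|^2$ have integrals $\mathcal N_1=hN_B/\gamma^2$ and $\mathcal N_2=hN_F/\gamma^2$. Up to a constant factor, the energy is

$$
E=\int\Big\{\sum_j\Big[\frac{k_j\varepsilon^2}{2}|\nabla\psi_j|^2+Vn_j\Big]+e(n)\Big\}d^2x,\qquad k_1=1,\quad k_2=\frac\rho3, \tag{2}
$$

$$
e(n)=\frac G2n_1^2-n_1n_2+\int_0^{n_2}\tau,\qquad 
\tau(s)=\begin{cases}s/H,&s\le H,\\ \sqrt{2s/H-1},&s\ge H.\end{cases} \tag{3}
$$

The trap is $V=(r^2+\tilde\lambda r^4)/2$, where $\tilde\lambda\ge0$ is $\gamma$ times the anharmonicity of Ref. [9]. The limit $\varepsilon\to0$ is taken at fixed $g,h,\rho,\tilde\lambda$ and $l$, so the particle numbers grow as $\gamma^2$. Positive constants $c,C$ do not depend on $\varepsilon$.

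We consider two classes of states with real amplitudes $u_j$ and $\psi_2=u_2$.

* **Vortex class:** $\psi_1=u_1e^{il\theta}$. The value $l=0$ gives the vortex-free mixture. We put $V_1=V+\varepsilon^2l^2/2r^2$ and $\Sigma=\{0\}$.
* **VAVSS class** (equal weights, $l\ge1$): $\psi_1=u_1\,\mathrm{sgn}(\cos l\theta)$. Both amplitudes have the symmetry of $|\cos l\theta|$, and $u_1$ vanishes on the set $\Sigma$ of the $2l$ nodal rays. We put $V_1=V$.

In both classes $V_2=V$. A *metastable state* is a local minimum of $E$ in its class at fixed $\mathcal N_j>0$, with $u_j\ge0$. Locality refers to the norm defined by the kinetic and trap energies. Such a state satisfies

$$
L_ju_j=0,\qquad L_j=-\frac{k_j\varepsilon^2}{2}\nabla^2+V_j+\partial_je(n)-\mu_j. \tag{4}
$$

By standard elliptic theory, $u_j$ is continuous, decays at infinity and is positive off $\Sigma$. Hence $L_j\ge0$, with $L_1$ subject to the nodal condition.

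The function $\Gamma(s)=G\tau(s)-s$ governs the collapse, because

$$
e=\frac G2\Big(n_1-\frac{n_2}G\Big)^2+\frac1G\int_0^{n_2}\Gamma,\qquad \partial_1e+G\partial_2e=\Gamma(n_2). \tag{5}
$$

It is concave, with maximum $\Lambda$ at $s=n_*$. On bounded intervals, $\Gamma'(s)/(n_*-s)$ lies between positive constants. Explicitly,

$$
n_*=\tfrac H2(t_*^2+1),\qquad \Lambda=\tfrac H2(t_*^2-1),\qquad \tau(n_*)=t_*. \tag{6}
$$

We write $\nu=\mu_1+G\mu_2-\Lambda$.

Call $n\ge0$ a *bulk state* for local chemical potentials $a=(a_1,a_2)$ if two conditions hold. First, $\partial_je(n)\ge a_j$, with equality when $n_j>0$. Second, either $n_1=0$ or $n_2\le n_*$. Then $\tau(n_2)$ is a fixed point of the nondecreasing map

$$
t\mapsto\big[a_2+[a_1+\tau^{-1}(t)]_+/G\big]_+ .
$$

The map has slope less than one to the left of this point, which is therefore its least fixed point. So the bulk state is unique and nondecreasing in $a$.

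For $\mu_2<t_*$ and $\nu\le0$, substitution shows that the bulk states for $a_j=\mu_j-V$ form the TF profile

$$
\bar n_1=\frac{[\mu_1-V+q]_+}{G},\qquad \bar n_2=\max\{q,\ \tau^{-1}([\mu_2-V]_+)\}, \tag{7}
$$

where $q(r)\in[0,n_*]$ solves $\Gamma(q)=[\Lambda+\nu-(1+G)V]_+$. The TF border is $\nu=0$, that is,

$$
\mu=\mu^0=(Gb-n_*,\ t_*-b),\qquad b=\bar n_1(0)>0. \tag{8}
$$

On the border $q$ is independent of $b$. As $b$ grows, $\int\bar n_1$ increases strictly from $0$ to $\infty$, while $\int\bar n_2$ does not increase. The TF border is thus the graph $\mathcal N_2=\Phi(\mathcal N_1)$ of a nonincreasing function.

The border profile is Lipschitz, with a conical peak at the origin. Let $R_j$ be the radii of its two clouds, and let $\Xi_j=V+\partial_je(\bar n)-\mu^0_j\ge0$. On bounded sets,

$$
n_*-\bar n_2\ge cr,\qquad \bar n_j+\Xi_j\ge c|r-R_j|,\qquad \bar n_j\Xi_j=0. \tag{9}
$$

The middle bound holds because $G\bar n_1-\Xi_1=\mu_1^0-V+\bar n_2$ and $\tau(\bar n_2)-\Xi_2=\mu_2^0-V+\bar n_1$ decrease at least as fast as $-V$.

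Across a nodal ray we shall find a *wall*. This is a pair of nonnegative, nondecreasing functions on $y\ge0$ with

$$
\tfrac{k_j}2w_j''=[\partial_je(w_1^2,w_2^2)-a_j]w_j,\qquad w_1(0)=w_2'(0)=0,\qquad w_j^2(\infty)=\bar n_j. \tag{10}
$$

Its uniqueness follows from the identity [13]

$$
\int\Big(\frac{\nabla^2U}{U}-\frac{\nabla^2u}{u}\Big)(u^2-U^2)=\int(u^2+U^2)\Big|\nabla\ln\frac uU\Big|^2, \tag{11}
$$

valid for positive $u,U$ when the boundary terms vanish. Applied to the nonzero components of two walls with densities $n,n'$, it gives $\int[\nabla e(n)-\nabla e(n')]\cdot(n-n')\le0$. Strict convexity of $e$ on $0\le n\le\bar n$ then forces $n=n'$. Existence of the walls is obtained below.

## III. Results and discussion

We first construct metastable states at finite $\varepsilon$. Define $\tilde e$ and $\tilde E$ by replacing $\Gamma(s)$ with $\Lambda$ for $s>n_*$ in Eq. (5). Then $\tilde e$ is nonnegative and convex, and the modified $\Gamma$ and $\tau$ remain concave. At any fixed numbers, $\tilde E$ has a nonnegative minimizer $u$ in each class. It solves Eq. (4) with $\tilde e$ in place of $e$. For any other state $v$ with the same numbers,

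$$
\tilde E[v]-\tilde E[u]=\sum_j\langle v_j,L_jv_j\rangle+\int\big[\tilde e(v^2)-\tilde e(n)-\nabla\tilde e(n)\cdot(v^2-n)\big]. \tag{12}
$$

Both terms are nonnegative, and zero is a simple isolated eigenvalue of $L_j$ in the class. Hence $u$ is unique. By compactness, $u$ and $\mu$ depend continuously on the numbers. Uniqueness also makes $u$ radial in the vortex class. In either class, $\psi$ therefore solves the stationary equations on the whole plane.

**Lemma 1.** *Suppose that $\mu_2<t_*$. Suppose also that $\nu<0$ or, in the vortex class, that*

$$
\nu<\varepsilon l\sqrt{1+G}-\frac{\varepsilon^2}{2(t_*-\mu_2)}.
$$

*Then $\max n_2<n_*$, and $u$ is a metastable state of $E$.*

*Proof.* Take $s$ slightly below $n_*$. In the first case set $\hat n=(\tau(s)-\mu_2,\,s)$. In the second case add $r^2/2$ to $\hat n_1$. Then $U_j=\sqrt{\hat n_j}$ is a supersolution of Eq. (4). For the second case this uses $\nabla^2U_1/U_1\le1/\hat n_1$ and

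$$
\tfrac12(1+G)r^2+\frac{\varepsilon^2l^2}{2r^2}\ge\varepsilon l\sqrt{1+G}.
$$

Let $z_j=[n_j-\hat n_j]_+$, and apply Eq. (11) on the sets $z_j>0$. Since $\partial_j\tilde e$ decreases with the other density,

$$
0\ge\int[\nabla\tilde e(n)-\nabla\tilde e(\hat n)]\cdot z\ge\int[\nabla\tilde e(\hat n+z)-\nabla\tilde e(\hat n)]\cdot z .
$$

By Eq. (5), the last integrand is positive unless $z=0$. Thus $n_2\le s$.

It follows that $0\le\tilde e(v^2)-e(v^2)\le C|v_2-u_2|^4$. Equation (12), the spectral gap and the Sobolev inequality give $E[v]-E[u]\ge c_\varepsilon\|v-u\|^2-C_\varepsilon\|v-u\|^4$ near $u$. ∎

**Theorem 1.** *Let $\varphi$ be a real, compactly supported Lipschitz function with $|\varphi|\le1$ and the symmetry of $\cos l\theta$. Put $I=\int\varphi^2>0$ and*

$$
\mathcal E=\frac1I\int\Big[(1+G)V\varphi^2+\frac{(1+Gk_2)\varepsilon^2}{2}|\nabla\varphi|^2\Big].
$$

*If*

$$
\mathcal N_2<In_*\qquad\text{and}\qquad \mathcal E+\Gamma(\mathcal N_2/I)<\Lambda, \tag{13}
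$$

*then for every boson number there are metastable states without a vortex, with a vortex of winding $l$, and with a VAVSS of winding $l$.*

*Proof.* Consider the minimizer of $\tilde E$. Both operators $L_j$, with the centrifugal term omitted, are nonnegative on $\varphi$. For the vortex this holds because the potentials are radial and $\varphi$ contains only angular momenta of modulus at least $l$. Equation (5) and Jensen's inequality give

$$
\nu\le\mathcal E+\Gamma(\mathcal N_2/I)-\Lambda,\qquad G\mu_2\le\mathcal E+\Gamma(\mathcal N_2/I)+\mathcal N_2/I. \tag{14}
$$

Since $\Lambda+n_*=Gt_*$, Lemma 1 applies. ∎

The stability diagram of Ref. [9] uses $^{87}$Rb-$^{40}$K with $\omega_z/2\pi=100$ Hz, $\gamma=10$, $\tilde\lambda=0$, $a_{BB}=5$ nm and $a_{BF}=-15$ nm. These values give

$$
\rho=2.175,\quad h=0.0911,\quad G=0.255,\quad H=0.00667,\quad t_*=38.2,\quad \Lambda=4.87.
$$

Take $\varphi=X(x_1)Y(x_2)$ with $X$ odd. Let $X$ on $[0,1.7]$ and $Y$ on $[-1.7,1.7]$ be trapezoids of height one, with linear ramps of width $0.15$ at both ends. Then $I=9.6$, $\int V\varphi^2\le(1.7^2/3)I$ and $\int|\nabla\varphi|^2<13.1I$. Hence $\mathcal E<1.30$. For $N_F\le10^4$ we have $\mathcal N_2/I<0.96$ and $\Gamma(\mathcal N_2/I)<3.37$.

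Since $1.30+3.37<\Lambda$, the vortex-free state, the $l=1$ vortex and the $l=1$ VAVSS are metastable for **every** $N_B$ when $N_F\le10^4$. The cutoff at $N_F=7943$ reported in Ref. [9] is therefore not a property of the model. Neither are the finite critical boson numbers found there at smaller $N_F$.

We now turn to the border itself. Fix $\mathcal N_1>0$, and let $\bar n$ be the border profile with this boson number. Define

$$
\chi_2=\int_{r<\min(R_1,R_2)}\frac{d^2x}{\Gamma'(\bar n_2)},\qquad \chi_1=\frac{\pi R_1^2+\chi_2}{G},\qquad \vartheta=\frac1{\pi R_1^2}\int_{R_1<r<R_2}\frac{d^2x}{\tau'(\bar n_2)}, \tag{15}
$$

with $\vartheta=0$ if $R_1\ge R_2$. Let $w(y;r)$ be the wall for $a_j=\mu_j^0-V(r)$. The deficit of one nodal ray is

$$
D_j=2\int_0^{R_1}dr\int_0^\infty dy\,[\bar n_j(r)-w_j^2(y;r)]. \tag{16}
$$

**Theorem 2.** *The quantities $\chi_j$ and $D_j$ are finite and positive. Let*

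$$
\mathcal N_2^c=\Phi(\mathcal N_1)+\varepsilon l\times\begin{cases}\sqrt{1+G}\,(\chi_2+\vartheta\chi_1)&\text{for a vortex},\\ -2(D_2+\vartheta D_1)&\text{for a VAVSS}.\end{cases} \tag{17}
$$

*For every $s>0$ and $M<\infty$, the following hold when $\varepsilon$ is small enough.*

*(i) The class contains a metastable state whenever $0<\mathcal N_2\le\mathcal N_2^c-s\varepsilon$.*

*(ii) It contains no metastable state when $\mathcal N_2^c+s\varepsilon\le\mathcal N_2\le M$.*

The proof rests on four further lemmas, which determine the structure of all metastable states. They concern any sequence of such states with $\varepsilon\to0$ and $c\le\mathcal N_j\le C$.

We begin by removing the number constraints from the second variation

$$
Q(\phi)=\sum_j\langle\phi_j,L_j\phi_j\rangle+2\sum_{ij}\int\partial_i\partial_je\;u_iu_j\phi_i\phi_j .
$$

Testing $L_j\ge0$ on a fixed function gives $\mu_j\le C$. Put $m=\max(1,\max n_2)$. The maximum principle then gives $n_1\le Cm$.

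Metastability implies $Q\ge0$ on $(\phi_j-c_ju_j)_{j=1,2}$, where $c_j=\int u_j\phi_j/\mathcal N_j$. Expanding, and using $L_ju_j=0$ and the boundedness of the Hessian of $e$, we find

$$
Q(\phi)\ge-Cm^2\Big(\int|\phi|\Big)^2. \tag{18}
$$

In the VAVSS class this also holds for nonsymmetric $\phi$ with $\phi_1=0$ on $\Sigma$. Indeed, replacing $\phi_j$ by its root mean square over the finite symmetry group does not increase $Q$, because $\partial_1\partial_2e<0$.

We shall use logarithmic cutoffs $\zeta$, which in the plane satisfy $\zeta\to1$ locally and $\int|\nabla\zeta|^2\to0$.

**Lemma 2.** *The densities and chemical potentials are uniformly bounded.*

*Proof.* Let $\zeta$ be supported on a set of area $\Omega$, and put

$$
\mathcal R=C\int(n_1+n_2)\big[\varepsilon^2|\nabla\zeta|^2+(1+m^2\Omega)\zeta^2\big].
$$

Use $\phi=\zeta u$ in Eq. (18), and test Eq. (4) with $\zeta^2u_j$. This gives

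$$
\begin{aligned}
&\textstyle\int\zeta^2[2n_1n_2-Gn_1^2-\tau'n_2^2]\le\mathcal R,\\
&\textstyle\int\zeta^2[(V-\mu_1)n_1+Gn_1^2-n_1n_2]\le\mathcal R,\\
&\textstyle\int\zeta^2[(V-\mu_2)n_2+\tau n_2-n_1n_2]\le\mathcal R.
\end{aligned}
$$

Add these with weights $1$, $9/8$ and $3/4$. Since $s\tau'(s)\le\frac34\tau(s)+C$ and $\mu_j\le C$,

$$
\int\zeta^2\Big[n_1^2+\sum_j(V+|\mu_j|)n_j\Big]\le C\mathcal R. \tag{19}
$$

Summing over a partition of unity $\sum\zeta^2=1$ at scale $\sqrt{\varepsilon/m}$ yields $|\mu_j|\le C(1+\varepsilon m)$.

Suppose that $m\to\infty$, so that $\mu_j/m\to0$. At the maximum of $n_2$, Eq. (4) gives $V\le Cm$. Around this point, rescale lengths by $\varepsilon/\sqrt m$ and densities by $m$. Along a subsequence, $V/m$ tends to a constant $v_0$, and the rescaled $u_2$ converges locally uniformly, with value one at the center. Equation (19) becomes

$$
\int\zeta^2(n_1^2+v_0n_2)\le C\int|\nabla\zeta|^2+o(1).
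$$

Logarithmic cutoffs show that $v_0=0$ and that $n_1\to0$ locally in $L^2$. The limit of $u_2$ is then bounded and harmonic, hence equal to one. Thus $L_1/m$ tends to $-\frac12\nabla^2-1$, apart from the centrifugal term. It has a negative direction on a large disc far from $\Sigma$, contradicting $L_1\ge0$. ∎

By the maximum principle, the fields are now exponentially small in $1/\varepsilon$ outside a fixed disc $r<R$. We suppress these tails below.

**Lemma 3.** *Let $\mu\to\mu^\infty$, and let $x_\varepsilon\to x$ with $|x_\varepsilon|/\varepsilon\to\infty$. Then $a_j=\mu_j^\infty-V(x)$ admits a bulk state. If $\mathrm{dist}(x_\varepsilon,\Sigma)/\varepsilon\to\infty$, then $n(x_\varepsilon)$ tends to that state. If this ratio tends to a finite $y$, then the wall (10) exists and $u(x_\varepsilon)\to w(y)$.*

*Proof.* Rescale lengths by $\varepsilon$ around $x_\varepsilon$. A subsequence converges to a bounded nonnegative solution of $\frac{k_j}2\nabla^2u_j=(\partial_je-a_j)u_j$. Its domain is the plane, or the half-plane $y_2>0$ with $u_1=\partial u_2/\partial y_2=0$ on the boundary. For a fixed rescaled test function, $Q$ scales as $\varepsilon^2$ and the right side of Eq. (18) as $\varepsilon^4$. So the limit satisfies $Q\ge0$ without constraints. Limits of its translates inherit this property.

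The bounded derivative $f=\partial u/\partial y_1$ solves the linearized equations with the same boundary conditions. Test them with $\zeta^2f^+$, where $f^+$ is the componentwise positive part. The off-diagonal coupling is nonpositive, so

$$
0\le Q(\zeta f^+)\le C\int|\nabla\zeta|^2 .
$$

Logarithmic cutoffs and the Cauchy–Schwarz inequality for $Q$ show that $f^+$ also solves the linearized equations. By the strong maximum principle, each $f_j^+$ is positive or identically zero. If both species are present, the coupling forces the same alternative for both. Thus the two amplitudes are monotone in $y_1$ in the same direction. They lie between their limits at $y_1=\pm\infty$, which depend only on $y_2$.

In the plane, the same argument shows that these limits are monotone in $y_2$. In the half-plane, apply it to the negative part $f^-$ of their derivative in $y_2$, which vanishes on the boundary. Then $f^-$ solves the linearized problem, including the Neumann condition for $f_2^-$. Hopf's lemma gives $f_2^-=0$. The function $f_1^-$ vanishes near the boundary, so $f_1^-=0$ too. These limits are therefore nondecreasing in $y_2$.

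Finally, a constant solution with $Q\ge0$ is a bulk state, as slowly varying test functions show. In the plane, $u$ lies between two bulk states. In the half-plane, it lies between two walls. Uniqueness finishes the proof. ∎

In the next two lemmas we assume $\mu\to\mu^0$, and write $\eta=|\mu-\mu^0|$ and $\sigma=\varepsilon+\eta$. We put $\beta=\sqrt{1+G}$ for a vortex and $\beta=0$ for a VAVSS.

**Lemma 4.** *One has*

$$
\nu\le\varepsilon l\beta+o(\varepsilon), \tag{20}
$$

$$
\int[n_2-n_*]_+^3\le C\sigma^2. \tag{21}
$$

*Proof.* Put $A_j=\ln u_j$, so that $\nabla^2u_j/u_j\ge\nabla^2A_j$. Equations (4) and (5), with $\Gamma\le\Lambda$, give

$$
\nu\le V_1+GV-\tfrac{\varepsilon^2}{2}\nabla^2(A_1+Gk_2A_2).
$$

For small fixed $s$, choose a disc of radius $s\sqrt\varepsilon$, at least that far from $\Sigma$, on which $V_1+GV\le\varepsilon(l\beta+Cs^2)$. For a vortex with $l\ge1$, center it on the ring $r^2=\varepsilon l/\beta$. Otherwise place it within $Cs\sqrt\varepsilon$ of the origin. By Lemma 3, $A_j$ converges uniformly to a constant on this disc. Averaging with a smooth weight and integrating by parts makes the last term $o(\varepsilon)$. Letting $s\to0$ proves Eq. (20).

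For Eq. (21), set $\bar U=(\sqrt b,\sqrt{n_*})$, $Z_j=[u_j-\bar U_j]_+$ and $\omega(u)=e(u_1^2,u_2^2)-\sum_j\mu_j^0u_j^2$. We claim that, for small $|Z|$,

$$
\tfrac32Z\cdot\nabla\omega(u)-\omega''(u)(Z,Z)\ge c|Z|^3. \tag{22}
$$

Suppose first that $u=\bar U+Z$. The left side equals $\frac12\omega_2-\frac14\omega_3+O(|Z|^4)$, where $\omega_k$ is the $k$th derivative of $\omega$ at $\bar U$ along $Z$. By Eq. (5),

$$
\omega_2=4G(\bar U_1Z_1-\bar U_2Z_2/G)^2 .
$$

On the ray where this vanishes, $\omega_3=\Gamma''(n_*)(2\bar U_2Z_2)^3/G<0$. The cubic term proves the claim near that ray, and the quadratic term proves it elsewhere. If instead $Z_j>0$ and $u_i<\bar U_i$, the left side exceeds its value at $\bar U+Z$ by $(\bar U_i^2-u_i^2)Z_j(3u_j-2Z_j)\ge0$. This proves Eq. (22).

By Lemma 3, $Z$ is small enough throughout $r\ge p\varepsilon$ for some fixed $p$. Let $\zeta$ rise from $0$ to $1$ on $p\varepsilon\le r\le2p\varepsilon$. Equation (4) reads

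$$
-k_j\varepsilon^2\nabla^2u_j+2W_ju_j+\partial_j\omega=0,\qquad W_j=V_j-\mu_j+\mu_j^0\ge r^2/2-\eta .
$$

Test it with $\frac32\zeta^2Z_j$, sum over $j$, and subtract $2Q(\zeta Z)$. The potential terms combine to $\zeta^2W_jZ_j(3\bar U_j+Z_j)$. Equations (18) and (22) give

$$
F:=\int\zeta^2(r^2|Z|+|Z|^3)\le C\Big[\varepsilon^2+\eta\int|Z|+\Big(\int|Z|\Big)^2\Big].
$$

Splitting at $r=F^{1/5}$ and using Hölder's inequality gives $\int|Z|\le C(F^{3/5}+\varepsilon^2)$. Also $F\to0$ by Lemma 3, so the term $F^{6/5}$ can be absorbed. Hence $F\le C(\varepsilon^2+\eta^{5/2})$, which implies Eq. (21). ∎

Let $K(x)$ be the inverse Hessian of $e$ at $\bar n(x)$, restricted to the species present at $x$ and padded with zeros. By Eq. (9), $|K|\le C/r$, so $\chi_j$ is finite. Away from the circles $r=R_j$ we also have $|\nabla K|\le C/r^2$.

**Lemma 5.** *With $\delta=n-\bar n$,*

$$
\int\delta=\Big(\int K\Big)(\mu-\mu^0)-2l\varepsilon D+o(\sigma). \tag{23}
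$$

*The term containing $D=(D_1,D_2)$ is omitted in the vortex class.*

*Proof.* Off $\Sigma$, Eq. (4) is

$$
\partial_je(n)-\partial_je(\bar n)+\Xi_j=\mu_j-\mu_j^0-(V_j-V)+\tfrac{k_j\varepsilon^2}{2}\big(\nabla^2A_j+|\nabla A_j|^2\big). \tag{24}
$$

For $\varepsilon\le d\le1$, choose $\zeta$ vanishing within distance $d$ of $\Sigma$, equal to one beyond $2d$, and satisfying $|\nabla\zeta|^2\le C\zeta/d^2$. We first prove

$$
J_d:=\int_{r<R}\zeta^2\Big[r|\delta|^2+|\delta|^3+\sum_j\big(\Xi_jn_j+\varepsilon^2\bar n_j|\nabla A_j|^2\big)\Big]\le C\Big[\sigma^2|\ln\sigma|+d\Big(\frac\varepsilon d\Big)^{10/3}\Big]. \tag{25}
$$

Multiply Eq. (24) by $\zeta^2\delta_j$, sum and integrate. Equations (5) and (9) and the bounds on $\Gamma'$ give

$$
[\nabla e(n)-\nabla e(\bar n)]\cdot\delta\ge c(r|\delta|^2+|\delta|^3)-C[n_2-n_*]_+^3 .
$$

The negative part is controlled by Eq. (21). The chemical-potential term can be absorbed at a cost $C\eta^2\int_{r<R}r^{-1}$. The centrifugal term costs $C\varepsilon^2|\ln\varepsilon|$.

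The derivative term, moved to the left, is $k_j\varepsilon^2/2$ times

$$
\int\big[\zeta^2(n_j+\bar n_j)|\nabla A_j|^2-\zeta^2\nabla A_j\cdot\nabla\bar n_j+2\zeta\delta_j\nabla A_j\cdot\nabla\zeta\big].
$$

Where $\bar n_j\ge\varepsilon$, the middle term is absorbed at a cost $C\varepsilon^2\int|\nabla\bar n_j|^2/\bar n_j\le C\varepsilon^2|\ln\varepsilon|$. The layer $0<\bar n_j<\varepsilon$ has area $O(\varepsilon)$. Harnack's inequality and interior estimates give $|\nabla A_j|\le C/\varepsilon$ on the support of $\zeta$, so this layer costs $C\varepsilon^2$.

The last term costs $C\varepsilon^2\int|\nabla\zeta|^2|\delta|$. Since $r^{1/2}|\delta|^{5/2}\le r|\delta|^2+|\delta|^3$, Young's inequality absorbs it with remainder

$$
C(\varepsilon/d)^{10/3}\int_{\nabla\zeta\ne0,\ r<R}r^{-1/3}\le Cd(\varepsilon/d)^{10/3}.
$$

This proves Eq. (25).

Next we treat the neighborhoods of $\Sigma$ and of the circles. Let $S$ be any part of $\{\zeta=1,\ r<R\}$ within distance $O(d)$ of them. Hölder's inequality gives

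$$
\int_S|\delta|\le J_d^{2/5}\Big(\int_Sr^{-1/3}\Big)^{3/5}\le C\Big[(\sigma^2|\ln\sigma|)^{2/5}d^{3/5}+\varepsilon(\varepsilon/d)^{1/3}\Big]. \tag{26}
$$

Put $d_0=\sigma^{2/5}$, and sum over dyadic $d$ up to order $d_0$. The points within $4d_0$ of $\Sigma$ or the circles, but farther than $p\varepsilon$ from $\Sigma$, contribute at most $o(\sigma)+C\varepsilon p^{-1/3}$ to $\int|\delta|$.

In the vortex class, the remaining disc $r<p\varepsilon$ contributes $O(\varepsilon^2)$. In the VAVSS class, Lemma 3 and dominated convergence show that the remaining strips contribute $-2l\varepsilon D^{(p)}+o(\varepsilon)$. Here $D^{(p)}$ is Eq. (16) restricted to $y<p$.

The derivation of Eqs. (25) and (26) also applies to Eq. (10), with $\varepsilon=1$, constant $\bar n$ and no source terms. It gives $\int_p^\infty|\bar n-w^2|\,dy\le C(rp)^{-1/3}$. Thus $D$ is finite and $D^{(p)}\to D$.

For the rest of the cloud, take a cutoff $\xi$ that vanishes within $2d_0$ of $\Sigma$ and the circles, and equals one beyond $4d_0$. On its support $r\ge2d_0$. Also $\bar n_j\ge cd_0$ there for a present species, and $\Xi_j\ge cd_0$ for an absent one. Linearize the left side of Eq. (24), multiply by $\xi K$ and integrate. With $J=J_{d_0}\le C\sigma^2|\ln\sigma|$, the errors are as follows.

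* The nonlinear remainder is at most $C\int\xi|\delta|^2/r\le CJ/d_0^2$.
* Absent species contribute at most $CJ/d_0$, since $K$ is bounded where they occur.
* The terms $\varepsilon^2|\nabla A_j|^2$ contribute at most $CJ/d_0^2$.
* After integration by parts, the terms $\varepsilon^2\nabla^2A_j$ contribute at most $C\varepsilon(J/d_0)^{1/2}\|\nabla(\xi K)\|_2\le C\sigma^2|\ln\sigma|\,d_0^{-3/2}$.
* The centrifugal term contributes at most $C\varepsilon^2/d_0$.

All are $O(\sigma^{6/5}|\ln\sigma|)=o(\sigma)$. Finally, $\int\xi K\to\int K$. Letting $p\to\infty$ after $\varepsilon\to0$ proves Eq. (23). ∎

*Proof of Theorem 2.* Take a sequence of metastable states with the fixed $\mathcal N_1$ and $c\le\mathcal N_2\le C$. By Lemmas 2 and 3, along a subsequence $\mu\to\mu^\infty$ and the densities converge in $L^1$ to a profile of bulk states. Both species are present at its center, by monotonicity. Hence $\mu_2^\infty<t_*$ and $\nu^\infty\le0$, and the profile is Eq. (7).

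If $\nu^\infty<0$, raising $\mu_1$ to the border strictly increases both numbers. Since $\Phi$ is nonincreasing, $\lim\mathcal N_2<\Phi(\mathcal N_1)$ in this case. If $\nu^\infty=0$, then $\mu^\infty=\mu^0$ and $\mathcal N_2\to\Phi(\mathcal N_1)$.

In the latter case write $\mu-\mu^0=\nu(1,0)+z(G,-1)$. Inverting the Hessian gives

$$
\Big(\int K\Big)(1,0)=(\chi_1,\chi_2),\qquad \Big(\int K\Big)(G,-1)=\pi R_1^2\,(1,-\vartheta).
$$

The bosonic component of Eq. (23) has zero left side. It shows that $\sigma\le C(\varepsilon+|\nu|)$, and it allows us to eliminate $z$:

$$
\mathcal N_2-\Phi(\mathcal N_1)=(\chi_2+\vartheta\chi_1)\nu-2l\varepsilon(D_2+\vartheta D_1)+o(\varepsilon+|\nu|). \tag{27}
$$

The term in $D$ is again present only for the VAVSS. A sequence violating (ii) must have $\nu^\infty=0$, and it would contradict Eqs. (20) and (27). This proves (ii).

For (i), follow the minimizer of $\tilde E$ as $\mathcal N_2$ increases from zero. Apply Eq. (14) with a fixed $\varphi$ supported near the origin. For small $\varepsilon$, it gives $\nu\le-\Lambda/2$ and $\mu_2\le t_*-\Lambda/2G$ as long as $\mathcal N_2$ is below a fixed positive constant.

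Choose $0<b_0<\Lambda/2G$ with $\int[b_0-V/G]_+<\mathcal N_1$, and fix $s'>0$. Stop at the first $\mathcal N_2$ for which

$$
\mu_2=t_*-b_0\qquad\text{or}\qquad\nu=\varepsilon(l\beta-s').
$$

By Lemma 1, every state up to and including this one is metastable when $\varepsilon$ is small. The first part of the proof shows that the stop occurs before $\mathcal N_2=\Phi(\mathcal N_1)+1$.

The first alternative would give $\bar n_1\le[b_0-V/G]_+$ in the limit, contrary to the choice of $b_0$. So the second occurs, and $\mu\to\mu^0$. Equation (27) places the stop at $\mathcal N_2^c-(\chi_2+\vartheta\chi_1)s'\varepsilon+o(\varepsilon)$. Since $s'$ is arbitrary, (i) follows.

Lemma 3 applied to this sequence also supplies the walls in Eq. (16). Clearly $D_1>0$. If $w_2$ were constant in the mixed region, its equation would force $w_1^2\equiv\bar n_1$, contradicting $w_1(0)=0$. Hence $D_2>0$ as well. ∎

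The two signs in Eq. (17) have a simple origin. The centrifugal potential of a vortex has a long range and moves the density maximum onto a ring. It lets the chemical potentials rise by an amount of order $\varepsilon$ before the peak becomes unstable. A VAVSS carries no current and gains nothing at this order, by Eq. (20). Its walls, however, expel atoms along the whole radius of the condensate. The critical peak density is thus reached with fewer atoms.

For any fixed $\mathcal N_1$ and $l\ge1$, and for large $\gamma$, the critical fermion numbers are therefore ordered as

$$
\text{VAVSS}_{l+1}<\text{VAVSS}_{l}<\text{no vortex}<\text{vortex}_{l}<\text{vortex}_{l+1}.
$$

The order is the same at every $\mathcal N_1$. Neither the crossing of the borders nor the stabilization by a VAVSS reported in Ref. [9] persists in this limit. Their observation that the fermions imitate the petals without vanishing between them is confirmed, since $0<w_2^2(0)<\bar n_2$ in the mixed region.

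In a harmonic trap the vortex border is elementary once the condensate covers the Fermi cloud, which happens for $b\ge t_*-\Lambda/(1+G)$. Then $\bar n_2=q$ and $\vartheta=0$. Changing variables from $r$ to $q$ gives

$$
\Phi=\frac{2\pi}{1+G}\int_0^{n_*}s\,\Gamma'(s)\,ds,\qquad \chi_2=\frac{2\pi n_*}{1+G}.
$$

In terms of the actual fermion number,

$$
N_F^c=\frac{H(t_*^4+6t_*^2-4t_*-3)}{24\rho(1+G)}\,\gamma^2+\frac{t_*^2+1}{2\rho\sqrt{1+G}}\,l\gamma+o(\gamma). \tag{28}
$$

Both terms are independent of $N_B$. For the couplings above they are approximately $218\gamma^2+300\,l\gamma$.

The quartic term acts against stability, contrary to the suggestion in Ref. [9]. Increasing $\tilde\lambda$ leaves Eq. (8) unchanged and strictly lowers both integrals of Eq. (7) at each $b$. Since $\Phi$ is nonincreasing, the whole TF border moves strictly down.

Finally, a superposition with unequal weights has no nodal rays. Like the pure vortex, it changes sign under rotation by $\pi/l$. Equation (12) extends to complex fields with this symmetry, and its terms remain nonnegative for the reason given in the proof of Theorem 1. Among all such fields with the same numbers and $n_2\le n_*$, the pure vortex of Lemma 1 therefore has the lowest energy.

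## IV. Conclusion

We have located the collapse border of an attractive quasi-2D DBFM through the first correction to the TF limit, for vortices and equal-weight VAVSSs of any fixed winding number. A vortex raises the border and a VAVSS lowers it, in each case linearly in $l$. Every metastable state near the border converges to an explicit conical profile, cut by uniquely determined walls in the VAVSS case. A separate criterion, valid at finite size, shows that the stability region of $^{87}$Rb-$^{40}$K extends beyond the one found numerically.

These statements concern the mean-field model (2), which treats the condensate as strictly 2D at all densities. They describe collapse at a prescribed phase pattern, so vortex splitting and the bending of nodal lines are separate questions. The ordering of the borders is proved for sufficiently large $\gamma$, and we do not claim it at $\gamma=10$. The bound $N_F\le10^4$ from Theorem 1 does hold at that value.

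## References

[1] G. Modugno *et al.*, Science **297**, 2240 (2002).

[2] C. Ospelkaus, S. Ospelkaus, K. Sengstock, and K. Bongs, Phys. Rev. Lett. **96**, 020401 (2006).

[3] K. Mølmer, Phys. Rev. Lett. **80**, 1804 (1998).

[4] R. Roth, Phys. Rev. A **66**, 013614 (2002).

[5] S. Röthel and A. Pelster, arXiv:cond-mat/0703220.

[6] D. M. Jezek, M. Barranco, M. Guilleumas, R. Mayol, and M. Pi, arXiv:cond-mat/0407621.

[7] N. M. Chtchelkatchev, V. N. Ryzhov, and S.-T. Chui, arXiv:cond-mat/0512344.

[8] S. K. Adhikari and L. Salasnich, Phys. Rev. A **75**, 053603 (2007); arXiv:0704.2373.

[9] L. Wen, Y. Zhang, and J. Feng, arXiv:1007.4422.

[10] L. Wen, Y. Qiao, Y. Xu, and L. Mao, arXiv:1212.0921.

[11] P. Cordioli, L. Pisani, and P. Pieri, arXiv:2602.15598.

[12] A. Aftalion, B. Noris, and C. Sourdis, arXiv:1403.4695; C. Gallo, arXiv:1407.4974.

[13] H. Brezis and L. Oswald, Nonlinear Anal. **10**, 55 (1986).

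[14] E. N. Dancer, Trans. Amer. Math. Soc. **357**, 1225 (2005).

[15] M. Fazly and N. Ghoussoub, arXiv:1203.6114.

[16] M. G. Crandall and P. H. Rabinowitz, Arch. Ration. Mech. Anal. **58**, 207 (1975).
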